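\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\BH}{B(\mathcal{H})}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Invariance of Domain and of Dimension for Noncommutative Functions on Operator Domains}
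\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Brouwer's theorems on invariance of domain and of dimension for noncommutative functions on domains in $\BH^d$. Whether they hold is governed by the C*-algebras that points of the domain generate. One point with a faithful trace forces every injective noncommutative map from a connected domain in $\BH^d$ to $\BH^d$ to be a biholomorphism onto a domain. At properly infinite points, domains in different numbers of variables can be biholomorphic. For self-adjoint tuples of this kind, with one spare variable adjoined, we give complete invariants for local biholomorphic equivalence. If the algebra $C$ satisfies the UCT, the number of variables is then an invariant exactly modulo the order of $[1]\otimes[1]$ in $K_0(C)\otimes K_0(C)$.
\end{abstract}

\section*{INTRODUCTION}

A polynomial in $d$ noncommuting letters acts on $d$-tuples of matrices of every size, and its action commutes with direct sums and similarities. Functions with these two properties are called noncommutative. Their study goes back to Taylor \cite{Tay} and is presented systematically in \cite{KVV}. They obey a global inverse function theorem, due to Pascoe \cite{Pas}: a noncommutative map is injective if its derivative is injective everywhere. Implicit function theorems were proved in \cite{AKV} and \cite{AM2}. Since every level of a matricial domain is finite dimensional, an injective derivative between equal numbers of variables is invertible, and biholomorphic domains have the same number of variables. These two facts lie in the background of the classification theory of matricial domains and their function algebras; see, for example, \cite{HKM} and the recent paper \cite{SSSS}.

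Agler and McCarthy \cite{AM1} and Mancuso \cite{M} replaced matrices by operators on an infinite dimensional Hilbert space $\ch$; see also \cite{AuM}. Counting dimensions is then impossible. Accordingly, Mancuso's inverse function theorem assumes, besides a bound from below, that the derivative is already invertible at some point. He also observes that a derivative might be injective even when it lowers the number of variables, and points to related phenomena in \cite{CPT}. This leaves open the two questions that Brouwer settled for Euclidean space. When is an injective map open? When are domains in $\BH^d$ and $\BH^r$ equivalent? The second question is a real one. We will see that
\[
(x,y)\longmapsto (x,\;yx,\;y^2x)
\]
maps a nonempty domain in $\BH^2$ biholomorphically onto a domain in $\BH^3$.

Our answers follow the division of C*-algebras into finite and infinite ones. On the finite side, Theorem \ref{domain} shows that traces take the place of the dimension count. If one point of a connected domain generates a C*-algebra with a faithful trace, then injectivity alone gives the inverse and implicit function theorems. The domain need not contain any matrices. Theorem \ref{converse} is a converse for exact C*-algebras.

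The main results concern the infinite side. Suppose that a self-adjoint tuple $a$ generates a properly infinite C*-algebra $C$. Theorem \ref{classify} classifies the germ of $\BH^{d+1}$ at $(a,0)$ up to noncommutative biholomorphism. There are exactly two invariants: the algebra of values at $a$ of noncommutative functions, and the residue of $d$ modulo a number $N(C)$. Theorem \ref{dimension} lists all the numbers of variables in which the germ can be realized, and Theorem \ref{order} computes $N(C)$ from $K_0(C)$. Thus an operator domain can have, at a given point, a dimension that is an integer, or a residue class, or no dimension at all. We know of no earlier results on biholomorphisms between operator domains in different numbers of variables.

The proofs transfer these questions to the Banach algebra of elementary operators with coefficients in $C$. Several of the ideas are borrowed. The use of Voiculescu's theorem to control functions of operators comes from Hadwin \cite{Had}, and Augat and McCarthy \cite{AuM} showed that derivatives at scalar points are polynomials. Our trace argument adapts Kaplansky's proof of direct finiteness for group algebras \cite{Kap}. Free modules of ambiguous rank were studied by Leavitt \cite{Lea}, and the cancellation lemma we use is Cuntz's \cite{Cu}. Packing many operators into two is in the spirit of Olsen and Zame \cite{OZ}. Thickening an embedding along its normal bundle is modeled on Mazur \cite{Maz}.

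\section{PRELIMINARIES}\label{sec:prelim}

Throughout, $\ch$ is a separable infinite dimensional Hilbert space, and $\BH^d$ carries the maximum of the coordinate norms. Operations on tuples are performed coordinatewise. All of our sets and maps respect unitary equivalence, so we identify any other separable infinite dimensional Hilbert space with $\ch$ without comment. We write $x^{\infty}$ for the direct sum of countably many copies of $x$, and $C^*(x)$ for the unital C*-algebra generated by $x$. The following notions are those of \cite{M}.

\begin{definition}
An \emph{NC domain} is a union $\om=\bigcup_{k\ge1}\om_k\subset\BH^d$ of bounded sets, each stable under unitary conjugation and under finite and countable direct sums, such that $\om_k$ lies in the interior of $\om_{k+1}$. A map $f:\om\to\BH^r$ is an \emph{NC function} if
\[
f\big(s^{-1}(x\oplus y)s\big)=s^{-1}\big(f(x)\oplus f(y)\big)s
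\]
for all $x,y\in\om$ and all invertible $s:\ch\to\ch\oplus\ch$ for which the left side is defined. An \emph{NC biholomorphism} is a bijective NC function between NC domains whose inverse is NC. The two domains may have different numbers of variables.
\end{definition}

Products of NC domains are NC domains. Sums, products and compositions of NC functions are NC. So are the entries of the inverse of a pointwise invertible matrix of NC functions.

An example to keep in mind is the \emph{Leavitt domain}
\[
\cL_n=\big\{w\in\BH^n:\ \text{the row }[\,w^1\ \cdots\ w^n\,]:\ch^n\to\ch\text{ is invertible}\big\},\qquad n\geq2 .
\]
It is exhausted by the sets on which the row and its inverse have norm at most $k$. It contains every tuple $v$ of isometries with $\sum v^j(v^j)^*=1$, and for these $C^*(v)$ is the Cuntz algebra $\cO_n$.

We call $a\in\BH^d$ a \emph{base point} if it is unitarily equivalent to $a^\infty$. An NC domain containing $x$ contains the base point $x^\infty$, and $C^*(x^\infty)\cong C^*(x)$. For a base point $a$, put
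\[
\ball(a,\eps)=\{x\in\BH^d:\ \|x-u^*au\|<\eps\text{ for some unitary }u\}.
\]
This is a connected NC domain, exhausted by the sets defined with $\le(1-1/k)\eps$ in place of $<\eps$. Every NC domain containing $a$ contains such a ball. The phrase \emph{near $a$} means on $\ball(a,\eps)$ for some $\eps>0$.

\begin{definition}
For a base point $a$, let $\cA(a)$ be the algebra of all values $p(a)$, where $p$ is a $\BH$-valued NC function defined near $a$. We say that $a$ is \emph{real} if $\cA(a)$ is a dense subalgebra of $C^*(a)$.
\end{definition}

The inclusion $\cA(a)\subset C^*(a)$ always holds (Corollary \ref{values}). Hence self-adjoint base points are real, and every finitely generated unital C*-algebra has the form $C^*(a)$ with $a$ real. The Cuntz tuples above are also real when they are base points, since their adjoints are the entries of the inverse row. Clearly $\cA(a,0)=\cA(a)$.

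Let $a$ be a base point and $C=C^*(a)$. We denote by $E(C)$ the norm closure, in the bounded operators on $\BH$, of the \emph{elementary operators}
\[
t:h\longmapsto\sum_i c_ihc_i',\qquad c_i,c_i'\in C .
\]
Because $a$ is a base point, the norm of $t$ equals its completely bounded norm. By a theorem of Haagerup (see \cite{Sm}, and \cite{BL} for the Haagerup tensor product), it follows that
\begin{equation}\label{haag}
\|t\|=\inf\Big\|\sum c_ic_i^*\Big\|^{1/2}\Big\|\sum c_i'^*c_i'\Big\|^{1/2},
\end{equation}
the infimum being over all representations of the tensor $\sum c_i\otimes c_i'$. So $E(C)$ is the Haagerup tensor product $C\otimes_hC$ with the multiplication of $C\otimes C^{\op}$. It is a unital Banach algebra that depends only on $C$. Its elements are weak* continuous maps of $\BH$.

\begin{definition}
Let $N(C)\in\{1,2,\ldots,\infty\}$ be the order of $[1]$ in the group $K_0(E(C))$. Congruence modulo $\infty$ means equality.
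\end{definition}

Finally, $C$ is \emph{properly infinite} if it contains two isometries with orthogonal ranges. It then contains any finite number of them. A separable C*-algebra \emph{satisfies the UCT} if it is $KK$-equivalent to a separable commutative one \cite{Bl}.

\section{MAIN RESULTS}\label{sec:main}

We state the results here and prove them in Section \ref{sec:proofs}. Connectedness refers to the norm topology. We begin with the finite side.

\begin{theorem}[Invariance of Domain]\label{domain}
Let $f:\om\subset\BH^d\to\BH^r$ be an injective NC function.
\begin{enumerate}
\item If $C^*(a)$ has a tracial state for some $a\in\om$, then $r\geq d$.
\item Suppose that $r=d$, that $\om$ is connected, and that $C^*(a)$ has a faithful tracial state for some $a\in\om$. Then $f(\om)$ is an NC domain and $f:\om\to f(\om)$ is an NC biholomorphism.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) concerns only the domain. It holds if a connected $\om$ contains a direct sum of matrices, a commuting normal tuple, or a tuple generating a finite von Neumann algebra. For instance, it holds for a small ball about the generators of the reduced C*-algebra of a nonabelian free group, and by nonamenability such a ball contains no direct sum of matrices. Faithfulness cannot be omitted. If the base point $v$ is a nonunitary isometry, then $C^*(v)$ has a character, while $(x,y)\mapsto(x,xy)$ is injective near $(v,0)$ and is not open.

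\begin{corollary}[Implicit Function Theorem]\label{implicit}
Let $\om\subset\BH^d$ be as in Theorem \ref{domain}(ii), and let $f:\om\to\BH^r$ be NC with $1\le r<d$. Suppose that the partial derivative of $f$ in the last $r$ variables is injective at every point. Then the zero set of $f$ is the graph of an NC function on a (possibly empty) NC domain in $\BH^{d-r}$.
\end{corollary}

For exact C*-algebras, traces are the only reason for Theorem \ref{domain} to hold. We write $0_k$ for the zero $k$-tuple.

\begin{theorem}\label{converse}
Let $a\in\BH^d$ be a real base point with $C^*(a)$ exact. The following are equivalent.
\begin{enumerate}
\item $C^*(a)$ has a tracial state.
\item For every $k$, each injective NC function near $(a,0_k)$ has at least $d+k$ coordinates.
\end{enumerate}
If $C^*(a)$ is also simple, these are equivalent to:
\begin{enumerate}
\item[\upshape(iii)] For every $k$, each injective NC function from a ball about $(a,0_k)$ to $\BH^{d+k}$ is an open map.
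\end{enumerate}
\end{theorem}

We turn to the infinite side. The next theorem solves the local equivalence problem at real, properly infinite points with a spare variable.

\begin{theorem}[Local Classification]\label{classify}
Let $a\in\BH^d$ and $b\in\BH^r$ be base points. Suppose that $a$ is real and that $C=C^*(a)$ is properly infinite. There is an NC biholomorphism between NC domains that carries $(a,0)$ to $(b,0)$ if and only if
\[
\cA(a)=\cA(b)\qquad\text{and}\qquad r\equiv d\pmod{N(C)} .
\]
\end{theorem}

The first condition holds, for example, whenever $a$ and $b$ generate the same unital algebra. The theorem is false without the spare variable; see Remark \ref{spare}.

\begin{theorem}[Invariance of Dimension]\label{dimension}
Let $a\in\BH^d$ be a base point and $C=C^*(a)$.
\begin{enumerate}
\item If an NC domain containing $a$ is NC biholomorphic to an NC domain in $\BH^r$, then $r\equiv d\pmod{N(C)}$.
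\item Suppose that $a$ is real and $C$ is properly infinite. Then some NC function near $(a,0)$ with values in $\BH^2$ is injective. Moreover, some ball about $(a,0)$ is NC biholomorphic to an NC domain in $\BH^r$ if and only if
\[
r\geq2\qquad\text{and}\qquad r\equiv d+1\pmod{N(C)} .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{order}
Let $C=C^*(a)$ for a base point $a$. If $C$ has a tracial state, then $N(C)=\infty$. If $C$ satisfies the UCT, then $N(C)$ is the order of $[1]\otimes[1]$ in $K_0(C)\otimes_{\Z}K_0(C)$.
\end{theorem}

For example, $N(\cO_n)=n-1$. In particular no trace of the dimension survives for $\cO_2$. On the other hand $N(\cO_\infty)=\infty$, so here the number of variables is a biholomorphic invariant even though the germs embed in $\BH^2$. The tensor square matters. For $C=M_2(\cO_5)$ the class of the unit is $2\in\Z/4$, so the modules $C$ and $C^2$ are not isomorphic, and yet $N(C)=1$.

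A unital, separable, simple, nuclear, $\mathcal Z$-stable C*-algebra is finitely generated \cite{TW}, and it either has a tracial state or is purely infinite \cite{Ror}. Hence Theorems \ref{dimension} and \ref{order} determine the possible dimensions at $(a,0)$, for real $a$, for every unital algebra in the scope of the Elliott classification program.

For Leavitt domains the conclusion is global.

\begin{corollary}\label{leavitt}
Let $n\geq2$ and $k\geq1$. Then $\cL_n\times\BH^k$ is NC biholomorphic to an NC domain in $\BH^r$ if and only if $r\geq2$ and $r\equiv k+1\pmod{n-1}$. Consequently, for every NC domain $\om$, in any number of variables, $\cL_2\times\om$ is NC biholomorphic to an NC domain in $\BH^2$.
\end{corollary}

\section{FOUNDATIONAL PROPERTIES}\label{sec:found}

The purpose of this section is to express derivatives as matrices over $E(C)$. We first record what is needed from \cite{M}, with the numbering of the arXiv version.

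\begin{proposition}[Mancuso]\label{facts}
Let $f:\om\subset\BH^d\to\BH^r$ be an NC function.
\begin{enumerate}
\item $f$ preserves intertwinings and countable direct sums, and it is bounded on each $\om_k$.
\item $f$ is $C^1$, and $(x,h)\mapsto Df(x)[h]$ is an NC function on $\om\times\BH^d$. For $x,y\in\om$ and sufficiently small $h$ and $L$,
\begin{align*}
f\begin{pmatrix}x&h\\0&x\end{pmatrix}&=\begin{pmatrix}f(x)&Df(x)[h]\\0&f(x)\end{pmatrix},\\
f\begin{pmatrix}x&Ly-xL\\0&y\end{pmatrix}&=\begin{pmatrix}f(x)&Lf(y)-f(x)L\\0&f(y)\end{pmatrix}.
\end{align*}
\item $f$ is injective if and only if every $Df(x)$ is injective.
\item If every $Df(x)$ is invertible, then $f$ is an NC biholomorphism onto an NC domain.
\end{enumerate}
\end{proposition}

Parts (i)--(iii) are in Sections 1 and 3 of \cite{M}. Part (iv) is established in the proof of \cite[Theorem 2.2]{M}, where $r=d$, and the same argument applies in general. Indeed, $f$ is injective by (iii) and open by the Banach space inverse function theorem, so the sets $f(\om_k)$ form an exhaustion. By the second formula in (ii) and injectivity, $Lf(y)=f(x)L$ implies $Ly=xL$. Thus $f^{-1}$ preserves intertwinings and direct sums, and is NC.

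\begin{lemma}\label{module}
Let $f$ be an NC function on $\om$ and let $x\in\om$. Then
\begin{equation}\label{inner}
Df(x)[Tx-xT]=Tf(x)-f(x)T\qquad(T\in\BH).
\end{equation}
If $P,Q\in\BH$ commute with $x$, then $Df(x)[PhQ]=P\,Df(x)[h]\,Q$ for all $h$.
\end{lemma}

\begin{proof}
For \eqref{inner}, compare the two formulas in Proposition \ref{facts}(ii). For the second assertion we may, by linearity, assume that $P$ and $Q$ are invertible and $h$ is small. Then $P\oplus Q^{-1}$ intertwines
$\left(\begin{smallmatrix}x&h\\0&x\end{smallmatrix}\right)$ with
$\left(\begin{smallmatrix}x&PhQ\\0&x\end{smallmatrix}\right)$.
It therefore intertwines the values of $f$ at these points, and we compare the upper right entries.
\end{proof}

For the next two results, fix an NC function $f:\om\subset\BH^d\to\BH^r$ and a base point $a\in\om$. Put $C=C^*(a)$ and $E=E(C)$, and fix a free ultrafilter $\cU$ on the positive integers. Given bounded sequences of vectors $\xi_n,\eta_n\in\ch$, call a bounded sequence of operators $(T_n)$ \emph{negligible} if
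\[
\lim_{\cU}\,\langle cT_nc'\xi_n,\eta_n\rangle=0\qquad\text{for all }c,c'\in C .
\]
A sequence of tuples is negligible if each coordinate is.

\begin{lemma}\label{negligible}
Let $(h_n)$ be a bounded sequence in $\BH^d$, and let $k_n=Df(a)[h_n]$. If $(h_n)$ is negligible, then so is $(k_n)$. The converse holds if $f$ is injective.
\end{lemma}

\begin{proof}
Put $\hat a=\bigoplus_n a^\infty$, $\hat h=\bigoplus_n h_n^\infty$ and $\hat k=\bigoplus_n k_n^\infty$. The derivative preserves countable direct sums, so $Df(\hat a)[\hat h]=\hat k$. Every element of the separable algebra $\mathcal D=C^*(\hat a,\hat h,\hat k)$ has the form $\bigoplus_n T_n^\infty$. In particular $\mathcal D$ contains no nonzero compact operator.

Let $\bigoplus_n T_n^\infty$ act on the ultrapower of $\ch$ as $(T_n)_{\cU}$. Let $\pi$ be the restriction of this representation of $\mathcal D$ to the separable reducing subspace generated by $\xi=(\xi_n)_\cU$ and $\eta=(\eta_n)_\cU$. By Voiculescu's theorem \cite{Voi}, the representation $\mathrm{id}\oplus\pi$ is approximately unitarily equivalent to $\mathrm{id}$. Thus
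\[
\big(\hat a\oplus\pi(\hat a),\ \hat h\oplus\pi(\hat h),\ \hat k\oplus\pi(\hat k)\big)
\]
is a norm limit of unitary conjugates of $(\hat a,\hat h,\hat k)$. Since $\om$ contains a ball $\ball(a,\eps)$, it contains $y=\hat a\oplus\pi(\hat a)$. By continuity of the derivative,
\[
Df(y)[\hat h\oplus\pi(\hat h)]=\hat k\oplus\pi(\hat k).
\]
Let $P$ and $Q$ be the projections onto the closures of $\pi(C^*(\hat a))\eta$ and $\pi(C^*(\hat a))\xi$. Then $0\oplus P$ and $0\oplus Q$ commute with $y$, and Lemma \ref{module} gives
\[
Df(y)[0\oplus P\pi(\hat h)Q]=0\oplus P\pi(\hat k)Q .
\]
Now $(h_n)$ is negligible exactly when $P\pi(\hat h)Q=0$, and likewise for $(k_n)$. This proves the first assertion. The second follows because $Df(y)$ is injective when $f$ is.
\end{proof}

\begin{proposition}\label{jacobian}
The derivative $J=Df(a)$ is an $r\times d$ matrix over $E$. If $f$ is injective, then $SJ=1_d$ for some $d\times r$ matrix $S$ over $E$.
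\end{proposition}

\begin{proof}
Regard $E^{1\times d}$ as a closed space of maps $\BH^d\to\BH$. Let $\mathcal S$ be its span together with the coordinates $J^1,\ldots,J^r$ of $J$. This is a separable space. By Lemma \ref{module}, it consists of bimodule maps over the commutant $C'$. Consider the functionals
\[
T\longmapsto\langle T[h]\xi,\eta\rangle,\qquad \|h\|,\|\xi\|,\|\eta\|\le1,
\]
on $\mathcal S$. They form a balanced norming set. This set is also convex. To see this, choose isometries $v_1,v_2\in C'$ with orthogonal ranges, which exist because $a$ is a base point. The convex combination with weights $\lambda_i$ of the functionals given by $(h_i,\xi_i,\eta_i)$, $i=1,2$, is then given by
\[
h=\sum v_ih_iv_i^*,\qquad \xi=\sum\sqrt{\lambda_i}\,v_i\xi_i,\qquad \eta=\sum\sqrt{\lambda_i}\,v_i\eta_i .
\]
By the bipolar theorem the set is weak* dense in the dual ball, which is metrizable. So every bounded functional on $\mathcal S$ has the form
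\[
\omega(T)=\lim_n\,\langle T[h_n]\xi_n,\eta_n\rangle
\]
with bounded sequences $h_n,\xi_n,\eta_n$. Such an $\omega$ vanishes on $E^{1\times d}$ if and only if $(h_n)$ is negligible. In that case $(J[h_n])$ is negligible by Lemma \ref{negligible}, so $\omega(J^i)=0$ for all $i$. By the Hahn--Banach theorem, $J^i\in E^{1\times d}$.

Now let $f$ be injective, and suppose that $\omega$ vanishes on $E^{1\times r}J$. Then $(J[h_n])$ is negligible. Hence $(h_n)$ is negligible, and $\omega$ vanishes on $E^{1\times d}$. Thus $E^{1\times r}J$ is dense in $E^{1\times d}$. Approximating the rows of the identity matrix, we find $S_0$ such that $S_0J$ is invertible in $M_d(E)$. Take $S=(S_0J)^{-1}S_0$.
\end{proof}

\begin{corollary}\label{values}
If $a$ is a base point, then $\cA(a)\subset C^*(a)$. If $b\in\cA(a)^r$, then $b$ is a base point and $\cA(b)\subset\cA(a)$.
\end{corollary}

\begin{proof}
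Let $p$ be a $\BH$-valued NC function near $a$. By \eqref{inner} and Proposition \ref{jacobian}, the map $t:T\mapsto Tp(a)-p(a)T$ belongs to $E$. Fix a unit vector $\eta$. For $e\in E$, define an operator $\sigma(e)$ by $\sigma(e)\xi=e[\xi\eta^*]\eta$, where $\xi\eta^*$ is the usual rank one operator. The map $\sigma$ is contractive and sends $h\mapsto chc'$ to $\langle c'\eta,\eta\rangle c$. So it takes values in $C^*(a)$. Since $\sigma(t)=\langle p(a)\eta,\eta\rangle1-p(a)$, we get $p(a)\in C^*(a)$.

If $b=p(a)$ for an NC map $p$, then $b^\infty=p(a^\infty)$ is unitarily equivalent to $b$. By continuity, $p$ maps a small ball about $a$ into any given ball about $b$. Composing with $p$ gives $\cA(b)\subset\cA(a)$.
\end{proof}

\section{TRACES AND $K$-THEORY OF ELEMENTARY OPERATORS}\label{sec:K}

This section concerns only the Banach algebra $E=E(C)$, where $C=C^*(a)$ for a base point $a$.

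Let $\tau$ be a tracial state on $C$, and let $M$ be the weak closure of $C$ in its GNS representation. Give $\mathcal N=M\,\overline\otimes\,M^{\op}$ the product trace. We write $\Tr$ for the resulting trace on matrices over $\mathcal N$, so that $\Tr(1_r)=r$. The natural homomorphism $\theta:C\otimes C^{\op}\to\mathcal N$ is not assumed to be bounded from the norm of $E$ to the operator norm. It is bounded into $L^2(\mathcal N)$, and this is enough.

\begin{proposition}\label{trace}
If $C$ has a tracial state $\tau$, then $E$ has a bounded trace with value $1$ at the unit. If $J$ is an $r\times d$ matrix over $E$ and $SJ=1_d$ for a matrix $S$ over $E$, then $r\geq d$. If moreover $\tau$ is faithful and $r=d$, then $JS=1_d$.
\end{proposition}

\begin{proof}
For $t=\sum c_i\otimes c_i'$ we have
\[
\|\theta(t)\|_2\le\sum\|c_i\|_2\|c_i'\|_2\le
\tau\Big(\sum c_ic_i^*\Big)^{1/2}\tau\Big(\sum c_i'^*c_i'\Big)^{1/2}.
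\]
By \eqref{haag}, $\theta$ extends to a contraction $E\to L^2(\mathcal N)$. Multiplication $L^2\times L^2\to L^1$ is continuous. Hence the extension is a unital homomorphism into the algebra of operators affiliated with $\mathcal N$, and $\Tr\circ\,\theta$ is a bounded trace on $E$.

Put $e=\theta(1_r-JS)$. This is a square integrable idempotent affiliated with $M_r(\mathcal N)$, and $\Tr(e)=r-d$. Let $p$ be its range projection. Then $pe=e$. Also $(e-1)e=0$, which gives $ep=p$. Therefore
\[
r-d=\Tr(pe)=\Tr(ep)=\Tr(p)\geq0 .
\]
If $r=d$, then $p=0$ and so $e=0$.

It remains to show that $\theta$ is injective when $\tau$ is faithful. By \eqref{haag}, the slice maps $\varphi\otimes\mathrm{id}$ and $\mathrm{id}\otimes\varphi$ extend to bounded maps $E\to C$ for each bounded functional $\varphi$ on $C$. If $\theta(t)=0$, then $t$ is annihilated by $\tau(c\,\cdot)\otimes\tau(c'\,\cdot)$ for all $c,c'\in C$. The functionals $\tau(c\,\cdot)$ separate the points of $C$. Slicing on one side and then on the other, we find that $(\varphi\otimes\psi)(t)=0$ for all bounded functionals $\varphi$ and $\psi$. The choice of vector functionals shows that $t$ kills every rank one operator. Since $t$ is weak* continuous, $t=0$.
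\end{proof}

The opposite situation is governed by Cuntz's cancellation argument.

\begin{lemma}\label{cancel}
Suppose that $C$ is properly infinite. Let $P$ and $Q$ be finitely generated projective right $E$-modules, each with a direct summand isomorphic to $E$. If $[P]=[Q]$ in $K_0(E)$, then $P\cong Q$.
\end{lemma}

\begin{proof}
Left multiplications by two isometries of $C$ with orthogonal ranges form a left invertible $1\times2$ matrix over $E$. So $E\cong E\oplus Z$, where $Z=E\oplus R$ for some module $R$. It follows that $P\oplus Z^k\cong P$ and $Q\oplus Z^k\cong Q$ for all $k$. By hypothesis, $P\oplus E^k\cong Q\oplus E^k$ for some $k$. Add $R^k$ to both sides.
\end{proof}

To compute the order of the unit, we use two published results.

\emph{Higson's theorem} \cite{Hig}. Let $F$ be a functor from separable C*-algebras to abelian groups that is homotopy invariant, split exact, and stable under tensoring with the compact operators $\mathcal K$. Then $F$ extends to an additive functor on the $KK$-category.

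\emph{The K\"unneth theorem} \cite{Sch}. If $B$ is separable and commutative, the external product $K_0(C)\otimes K_0(B)\to K_0(C\otimes_{\min}B)$ is injective.

\begin{proposition}\label{kunneth}
Suppose that $C$ satisfies the UCT, and let $m\in\Z$. Then $m[1]=0$ in $K_0(E)$ if and only if $m[1]\otimes[1]=0$ in $K_0(C)\otimes K_0(C)$.
\end{proposition}

\begin{proof}
For a separable C*-algebra $B$, let $C\boxtimes B$ be the completion of the algebra $C\otimes B$ in the norm
\[
\inf\Big\|\sum c_ic_i^*\Big\|^{1/2}\Big\|\sum b_ib_i^*\Big\|^{1/2}.
\]
This is a Banach algebra. As a Banach space it is $C\otimes_hB^{\op}$, and $E=C\boxtimes C^{\op}$. Put $F(B)=K_0(C\boxtimes B)$. The tensor product of idempotents gives an external product $\times:K_0(C)\otimes K_0(B)\to F(B)$. We identify $K_0(C^{\op})$ with $K_0(C)$ by transposing projections, which fixes the unit. Then $[1]\times[1]$ is the class of the unit of $E$. This proves the ``if'' part.

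For the converse, we check Higson's hypotheses. Recall that the Haagerup tensor product is functorial for completely bounded maps and preserves inclusions \cite{BL}.

A homotopy of $*$-homomorphisms induces a pointwise continuous path of contractive homomorphisms of Banach algebras. So $F$ is homotopy invariant.

A split extension with ideal $I$ and middle term $B$ gives an idempotent $*$-endomorphism of $B$ with kernel $I$. The induced idempotent endomorphism of $C\boxtimes B$ has kernel $C\boxtimes I$. So we obtain a split extension of Banach algebras, and $F$ is split exact.

The closed subalgebras $C\boxtimes M_n(B)\cong M_n(C\boxtimes B)$ increase, and their union is dense in $C\boxtimes(B\otimes\mathcal K)$. Continuity of $K_0$ shows that $F$ is stable.

Thus $F$ is a functor on the $KK$-category, and $F(\C)=K_0(C)$. For $\beta\in KK(\C,B)=K_0(B)$ we have
\begin{equation}\label{product}
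F(\beta)[1]=[1]\times\beta .
\end{equation}
This holds by definition when $\beta$ is the class of a projection in $M_n(B)$. The general case follows by additivity on passing to the unitization of $B$, since $F$ is split exact.

Passing to opposite algebras preserves $KK$-equivalence. So there is a $KK$-equivalence $\kappa$ from $C^{\op}$ to a separable commutative algebra $B=C_0(Y)$. Let $\beta=\kappa_*[1]$. By \eqref{product} and functoriality, $F(\kappa)$ sends the class of the unit of $E$ to $[1]\times\beta$. By the Cauchy--Schwarz inequality, the identity of $C\otimes B$ extends to a contractive homomorphism
\[
C\boxtimes B\longrightarrow C_0(Y,C)=C\otimes_{\min}B,
\]
and this respects external products. Hence, if $m[1]=0$ in $K_0(E)$, the K\"unneth theorem gives $m[1]\otimes\beta=0$ in $K_0(C)\otimes K_0(B)$. Since $\kappa_*$ is an isomorphism, $m[1]\otimes[1]=0$.
\end{proof}

\section{PROOFS OF MAIN RESULTS}\label{sec:proofs}

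We start with the finite side.

\begin{proof}[Proof of Theorem \ref{domain}]
Replacing $a$ by $a^\infty$, we may assume that it is a base point. By Proposition \ref{jacobian}, $J=Df(a)$ is a left invertible $r\times d$ matrix over $E(C^*(a))$. Proposition \ref{trace} gives (i). In the situation of (ii), it also shows that $Df(a)$ is invertible.

For any $x\in\om$, Proposition \ref{jacobian} shows that $Df(x^\infty)$ is bounded below. Since $Df(x^\infty)[h^\infty]=(Df(x)[h])^\infty$, so is $Df(x)$. Now Mancuso's inverse function theorem \cite[Theorem 2.2]{M} implies that an NC map from a connected domain in $\BH^d$ to $\BH^d$, whose derivative is bounded below at every point and invertible at one point, is an NC biholomorphism onto an NC domain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{implicit}]
The NC map $x\mapsto(x^1,\ldots,x^{d-r},f(x))$ has an injective derivative everywhere. It is therefore injective, and by Theorem \ref{domain} it is an NC biholomorphism. Its derivative is thus invertible everywhere, and so is the partial derivative of $f$ in the last $r$ variables. Under this hypothesis, on a connected domain, the conclusion is \cite[Theorem 2.3]{M}.
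\end{proof}

At a real point, an isometry over $C^*(a)$ can be replaced by a left invertible matrix of NC functions.

\begin{lemma}\label{frames}
Let $a$ be a real base point, and let $V$ be an $n\times m$ matrix over $C^*(a)$ with $V^*V=1_m$. Then there are matrices $s$ and $t$ of NC functions near $a$, of sizes $n\times m$ and $m\times n$, with $ts=1_m$. In particular, if $C^*(a)$ is properly infinite, then for every $m$ there are NC functions $s_0,\ldots,s_m,t_0,\ldots,t_m$ near $a$ with $t_is_j=\delta_{ij}$.
\end{lemma}

\begin{proof}
Choose $s$ and $\tilde t$ with $s(a)$ close to $V$ and $\tilde t(a)$ close to $V^*$. By continuity and unitary equivariance, $\tilde ts$ is invertible near $a$. Put $t=(\tilde ts)^{-1}\tilde t$. For the last assertion, let $V$ be a row of isometries with orthogonal ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $C=C^*(a)$. Theorem \ref{domain} shows that (i) implies (ii). It also shows that (i) implies (iii) when $C$ is simple, since every tracial state is then faithful.

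Suppose that $C$ has no tracial state. Quasitraces on unital exact C*-algebras are traces \cite{Haa}, and a unital C*-algebra without a normalized quasitrace has a properly infinite matrix algebra \cite{BH,Haa}. So there is an $n\times2n$ matrix $V$ over $C$ with $V^*V=1_{2n}$. With $s$ as in Lemma \ref{frames}, the map
\[
(x,z)\longmapsto(x,\,s(x)z),\qquad z\in\BH^{2n},
\]
is injective near $(a,0_{2n})$ and has only $d+n$ coordinates. So (ii) fails. Appending $n$ zero coordinates shows that (iii) fails.
\end{proof}

The following lemma is the main step on the infinite side. It corrects an embedding in the direction of the spare variable so that it becomes open. The only obstruction is the $K$-theory class of the normal bundle.

\begin{lemma}\label{thicken}
Let $a\in\BH^d$ be a real base point with $C=C^*(a)$ properly infinite. Let $g$ be an injective NC function near $(a,0)$ with values in $\BH^r$, where $r\equiv d+1\pmod{N(C)}$. Then there is an NC biholomorphism $f$ from a ball about $(a,0)$ onto an NC domain in $\BH^r$ such that $f(x,0)=g(x,0)$.
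\end{lemma}

\begin{proof}
Let $E=E(C)$. Write $Dg(a,0)=[\,J\ \ J'\,]$, where $J$ consists of the first $d$ columns. By Proposition \ref{jacobian}, this matrix has a left inverse $S$ over $E$. As right $E$-modules,
\[
E^r=JE^d\oplus P,\qquad P=J'E\oplus\ker S,
\]
with $JE^d\cong E^d$ and $J'E\cong E$. Thus $P$ is finitely generated and projective, it has a summand isomorphic to $E$, and
\[
[P]=(r-d)[1]=[1].
\]
By Lemma \ref{cancel}, $P$ is free on one generator $\nu\in E^r$. Hence $[\,J\ \ \nu\,]$ is an invertible $r\times(d+1)$ matrix over $E$.

Invertibility persists under small perturbations of $\nu$. Since $a$ is real, we may therefore arrange that each entry of $\nu$ is a finite sum
\[
\nu^i[z]=\sum_l p_{il}(a)\,z\,q_{il}(a),
\]
where $p_{il}$ and $q_{il}$ are NC functions near $a$. Define an NC function near $(a,0)$ by
\[
f^i(x,z)=g^i(x,0)+\sum_l p_{il}(x)\,z\,q_{il}(x),\qquad i=1,\ldots,r.
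\]
Then $Df(a,0)=[\,J\ \ \nu\,]$ is invertible. The derivative is continuous and unitarily equivariant, so it is invertible throughout a ball about $(a,0)$. Apply Proposition \ref{facts}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
(i) The derivative $J$ of the biholomorphism at $a$ is bijective. By Proposition \ref{jacobian}, it is a matrix over $E=E(C)$ with a left inverse over $E$, which must be its inverse. So $E^d\cong E^r$, and $(r-d)[1]=0$.

(ii) Put $m=d+1$, and write $w=(w^1,\ldots,w^m)$ for the variable near the real base point $(a,0)$. Take $s_0,\ldots,s_m,t_0,\ldots,t_m$ from Lemma \ref{frames}, and set
\[
y=\sum_{j=0}^{m-1}s_{j+1}t_j+\Big(\sum_{i=1}^m s_iw^i\Big)t_m .
\]
Then
\[
y^js_0=s_j\quad(0\le j\le m),\qquad y^{m+1}s_0=\sum_{i=1}^m s_iw^i .
\]
So the value of $g=(s_0,y)$ at $w$ determines every $s_j(w)$ and the sum $\sum_i s_i(w)w^i$. The row $[\,s_1(w)\ \cdots\ s_m(w)\,]$ is left invertible, so $w$ itself is determined. Thus $g$ is an injective NC function with values in $\BH^2$. If $r\geq2$ and $r\equiv d+1$, append $r-2$ zero coordinates to $g$ and apply Lemma \ref{thicken}.

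Conversely, the congruence is necessary by (i). To exclude $r=1$, we show that no $\BH$-valued NC function $f$ on a nonempty domain in two or more variables is injective. If it were, then \eqref{inner} and the injectivity of $Df(w)$ would show that every operator commuting with $f(w)$ commutes with $w$. First $f(w)$ would commute with each $w^i$, and then each $w^i$ would commute with $w$. But commuting tuples have empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Suppose that a biholomorphism carries $(a,0)$ to $(b,0)$. Corollary \ref{values}, applied to it and to its inverse, gives $\cA(a)=\cA(b)$. Theorem \ref{dimension}(i) gives the congruence.

Conversely, assume both conditions. There are NC maps $p$ near $a$ and $q$ near $b$ with $p(a)=b$ and $q(b)=a$. By Corollary \ref{values}, $C^*(b)=C$, and so $b$ is real. Take functions $s_0,\ldots,s_d,t_0,\ldots,t_d$ near $b$ as in Lemma \ref{frames}. Near $(a,0)$, define $g(x,z)=(y,u)$ by
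\[
y=p(x),\qquad u=s_0(y)z+\sum_{i=1}^d s_i(y)\big(x^i-q^i(y)\big).
\]
This is an NC function with values in $\BH^{r+1}$, and $g(a,0)=(b,0)$. It is injective, because
\[
z=t_0(y)u,\qquad x^i=q^i(y)+t_i(y)u .
\]
Since $r+1\equiv d+1\pmod{N(C)}$, Lemma \ref{thicken} supplies a biholomorphism $f$ with $f(a,0)=(b,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
If $C$ has a tracial state, then the trace on $E(C)$ from Proposition \ref{trace} induces a homomorphism $K_0(E(C))\to\C$ that sends $[1]$ to $1$. The second assertion is Proposition \ref{kunneth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leavitt}]
The domain $\cL_n\times\BH^k$ has $n+k$ variables and contains a base point generating $\cO_n$. This algebra satisfies the UCT, and $K_0(\cO_n)=\Z/(n-1)$ is generated by $[1]$ (see \cite{Cu,Bl}). So $N(\cO_n)=n-1$, and Theorem \ref{dimension}(i) gives $r\equiv n+k\equiv k+1$. The case $r=1$ was excluded in the proof of that theorem.

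For the converse, note first that
\[
(w,z^1,\ldots,z^n)\longmapsto\Big(w,\sum_j w^jz^j\Big)
\]
is an NC biholomorphism from $\cL_n\times\BH^n$ onto $\cL_n\times\BH$. Using it and its inverse repeatedly, we may replace $k$ by the positive integer $r-1$. Next, let
\[
\mathcal M_n=\{(x,y)\in\BH^2:\ (x,yx,\ldots,y^{n-1}x)\in\cL_n\}.
\]
This is an NC domain, exhausted by bounding $x$, $y$ and the inverse of the row. The map $(x,y)\mapsto(x,yx,\ldots,y^nx)$ sends it onto $\cL_n\times\BH$, with NC inverse
\[
(w,z)\longmapsto\Big(w^1,\ [\,w^2\ \cdots\ w^n\ \ z\,]\,[\,w^1\ \cdots\ w^n\,]^{-1}\Big).
\]
Hence $\cL_n\times\BH^{r-1}$ is NC biholomorphic to $\mathcal M_n\times\BH^{r-2}\subset\BH^r$.

For the last assertion, take $n=r=2$, restrict the biholomorphism to $\cL_2\times\om$, and use Proposition \ref{facts}(iv).
\end{proof}

\begin{remark}\label{spare}
The spare variable cannot be dropped from Theorem \ref{classify}. Let $u^1,u^2$ be Cuntz isometries of infinite multiplicity on a space $\ch_0$, and let $U$ be the bilateral shift. Put $v^j=u^j\otimes U$ on $\ch=\ch_0\otimes\ell^2(\Z)$. The real base points $v$ and $(v,0)$ have the same algebra $\cA$, and $N(\cO_2)=1$. Nevertheless, no NC biholomorphism carries $v$ to $(v,0)$.

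To see this, let $\phi$ be a $\BH$-valued NC function near $v$ with $\phi(v)=0$. Put $t[T]=D\phi(v)[Tv]$ and $\lambda(T)=\sum_j v^jT(v^j)^*$. Since $Tv-vT=(T-\lambda(T))v$, equation \eqref{inner} gives $t=t\circ\lambda$. If $T$ is supported on finitely many coordinates of $\ell^2(\Z)$, then $\lambda^n(T)\to0$ weak*. Such operators are weak* dense, and $t$ is weak* continuous by Proposition \ref{jacobian}. So $t=0$. The map $T\mapsto Tv$ is onto $\BH^2$, and therefore $D\phi(v)=0$. Thus $\phi$ cannot be a coordinate of a biholomorphism.
\end{remark}

\end{document}
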